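\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
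\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finiteness of RoS Chabauty sets]{Finiteness of Restriction of Scalars Chabauty Sets for the $S$-Unit Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triantafillou proposed to solve the $S$-unit equation over a number field $K$ with no CM subfield by applying Restriction of Scalars Chabauty (RoS Chabauty) to genus $0$ covers of $\PP^1\smallsetminus\{0,1,\infty\}$. He excluded certain obstructions, but left open whether the method cuts out a finite set. We prove unconditionally that, for every number field and every odd prime $p$ not below $S$, an iterated genus $0$ descent produces curves whose RoS Chabauty sets are all finite. For Triantafillou's own curves we exclude all subgroup obstructions, apart from an explicit class of twists coming from CM subfields. Under the $p$-adic Schanuel conjecture, whose proof has recently been announced, we show that these twists are exactly the ones with infinite Chabauty set for odd $p$, and that the method computes the solutions of the $S$-unit equation with no sieve.
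\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $K$ be a number field of degree $d$, let $S_0$ be a finite set of rational primes, and let $S$ be the set of places of $K$ above $S_0$. Write $R=\cO_{K,S}$ and $R_0=\Z[1/S_0]$. The solutions of the $S$-unit equation form the set
\[
E_{K,S}=\{x\in R^\times: 1-x\in R^\times\}=(\PP^1\smallsetminus\{0,1,\infty\})(R).
\]
Let $X/R$ be an affine curve with generalized Jacobian $J$, and let $p\notin S_0$. RoS Chabauty goes back to Wetherell and Siksek \cite{Sik} and was adapted to affine curves in \cite{Tri}. It places $X(R)$ inside the set $\cC(X)$ of points of $X(\cO_K\otimes\Z_p)$ whose logarithm in $\operatorname{Lie}J\otimes_\Q\Q_p$ lies in the $\Q_p$-span of $\log J(R)$. In \cite{Tri} this set is written $X(\cO_K\otimes\Z_p)_{S,1}$. It is defined by analytic equations in $d$ variables, and for $d>1$ it can be infinite even when the equations far outnumber the variables.

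\subsection{Descent, RoS Chabauty, and the $S$-unit equation}

Poonen \cite{Poo} proved that $E_{\Q,S}$ is finite by applying this method to cyclic covers. For general $K$, a large prime $q$ and $\alpha\in R^\times\smallsetminus R^{\times q}$, Triantafillou considers the curves
\[
X_{\alpha,q}=\PP^1_R\smallsetminus\{t^q=\alpha\},\qquad X_{1,q}=\PP^1_R\smallsetminus\{t^{q-1}+\dots+t+1=0\}.
\]
His main theorems \cite[Theorems 3.8, 3.9]{Tri} assert that $X_{\alpha,q}$ has no \emph{subgroup obstruction}, and that $X_{1,q}$ has no obstruction of a special kind, called BCP, if $K$ has no CM subfield. He offers them as evidence that the Chabauty sets are finite, and suggests that iterating the descent might handle CM subfields.

These theorems concern subtori of $\Res_{K/\Q}J$ defined over $\Q$. A positive-dimensional piece of $\cC(X)$ is defined only over $\Q_p$, and so is the torus that it generates. Ranks of unit groups do not control such a torus, so finiteness of $\cC(X)$ does not follow.

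\subsubsection{\textbf{Contributions of this article}}

Our main result is finiteness itself, with no hypothesis on $K$. Suppose that $2\in S_0$, which can be arranged by enlarging $S$. For $\alpha\in R^\times$ and $q\geq 1$ set
\[
Y_{\alpha,q}=\mathbb{A}^1_R\smallsetminus\{t\,(t^q-\alpha)(t^q-2\alpha)=0\}.
\]
The map $f_\alpha(t)=(t^q/\alpha-1)^2$ is a composite of two cyclic covers. It makes $Y_{\alpha,q}$ a genus $0$ cover of $\PP^1\smallsetminus\{0,1,\infty\}$, finite \'etale over $K$.

\begin{theorem}\label{thm:main}
Let $K$ be any number field, suppose $2\in S_0$, and let $p\notin S_0$ be a prime. There is an $n_0=n_0(K,S,p)$ such that $\cC(Y_{\alpha,p^n})$ is finite for all $n\ge n_0$ and all $\alpha\in R^\times$.
\end{theorem}

\begin{corollary}\label{cor:main}
With $K,S,p$ as above, let $R'$ be the ring of $S$-integers of the number field $K'=K(\sqrt{R^\times})$. Let $q$ be a sufficiently large power of $p$, and let $\alpha$ run over representatives of $R'^\times/R'^{\times q}$. Then $\bigcup_\alpha f_\alpha(\cC(Y_{\alpha,q}))$, formed over $R'$, is a finite set containing $E_{K,S}$.
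\end{corollary}

\begin{proof}
Let $x\in E_{K,S}$ and $y=1+\sqrt x$. Since $y(2-y)=1-x$, the elements $y$, $y-1$ and $y-2$ are units of $R'$. Choose $\alpha$ with $\alpha y=t^q$ for some $t\in R'^\times$. Then $t\in Y_{\alpha,q}(R')$ and $f_\alpha(t)=x$. Now apply Theorem~\ref{thm:main} to $K'$.
\end{proof}

So genus $0$ descent and abelian Chabauty prove the Siegel--Mahler theorem over every number field. The proof of Theorem~\ref{thm:main} uses no transcendence theory and no Diophantine approximation. Its main ingredient is a comparison, over the Iwasawa algebra of the affine group of $\Z_p$, between a Kummer tower and the cyclotomic tower. In the cyclotomic tower, odd Dirichlet characters provide Chabauty equations that visibly involve every embedding of $K$. The integer $n_0$ comes from a compactness argument, and we give no bound for it.

We also return to the curves $X_{\alpha,q}$ with $q$ prime; the precise statements are in Section~\ref{sec:statements}. Theorem~\ref{thm:subgroup} is unconditional. It excludes all subgroup obstructions, in an explicit range of $q$, unless $\alpha$ is \emph{unitary} (Definition~\ref{def:unitary}). For $X_{1,q}$ it replaces ``BCP obstruction'' by ``subgroup obstruction'' in \cite[Theorem 3.8]{Tri}. Theorem~\ref{thm:exact} and Corollary~\ref{cor:algorithm} assume the $p$-adic Schanuel conjecture or a special case of it. They decide for odd $p$ when $\cC(X_{\alpha,q})$ is finite, identify its points, and give a terminating form of \cite[Algorithm 1.3]{Tri}. The unitary twists also show that \cite[Theorem 3.9]{Tri} needs a correction when $K$ has a CM subfield (Remark~\ref{rem:correction}).

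\subsection{Additional context}

The closest earlier finiteness theorem is due to Dogra \cite[Theorem 1.1]{Dog}. For $p$ split completely in $K$, he proves that the nonabelian Chabauty--Kim sets of $\PP^1\smallsetminus\{0,1,\infty\}$ are finite in large depth, extending \cite{Kim}. He also points out the problem of fields of definition described above. Theorem~\ref{thm:main} works in depth one and needs no splitting condition. For recent work on explicit Chabauty--Kim sets over number fields see \cite{LL}.

Iwasawa theory was used to bound Selmer varieties by Coates and Kim \cite{CK}, and recently in noncommutative form by Zehavi \cite{Zeh}. Our use of Ax's theorem in Section~\ref{sec:exact} follows \cite{Dog,Has}. Treating an equivariant matrix of logarithms as a generic matrix is an idea from the study of Leopoldt's conjecture \cite{Jau}. The $p$-adic Schanuel conjecture was used to make a Skolem-type algorithm terminate in \cite{BLN}.

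\subsection{Notation and Conventions}

\begin{itemize}
\item We fix $K\subset\Qb\subset\Qb_p\subset\Cp$, and set $\Sigma=\Hom(K,\Qb)$. A point $t$ over $K\otimes\Q_p$ has coordinates $t_\sigma$ over $\Qb_p$, for $\sigma\in\Sigma$.
\item $G_F$ is the absolute Galois group of a field $F$, and $G_v$ is a decomposition group at a place $v$. Cohomology is continuous.
\item $\log:\cO_{\Cp}^\times\to\Cp$ is the $p$-adic logarithm. Its kernel is the group of roots of unity.
\item $\varphi$ is Euler's function, and $N\fl$ is the norm of a prime $\fl$.
\end{itemize}

\section{Background on RoS Chabauty}

\subsection{Chabauty sets of genus $0$ curves}

Let $f\in R[t]$ be monic and separable over $K$, and set $F=K[\theta]/(f(\theta))$. The curve $X=\mathbb{A}^1_R\smallsetminus\{f=0\}$ has generalized Jacobian $\Res_{F/K}\Gm$ and Abel--Jacobi map $j(t)=t-\theta$ \cite[\S2.1]{Tri}. Thus
\begin{equation}\label{eq:chab1}
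\cC(X)=\{t\in X(\cO_K\otimes\Z_p):\log(t-\theta)\in\Span_{\Q_p}\log\cO_{F,S}^\times\}.
\end{equation}
For $X=\PP^1_R\smallsetminus\{f=0\}$ the Jacobian is $(\Res_{F/K}\Gm)/\Gm$. In coprime homogeneous coordinates we have $j(a:b)=a-b\theta$, and the condition defining $\cC(X)$ is
\begin{equation}\label{eq:chab2}
\log(a-b\theta)\in K\otimes\Q_p+\Span_{\Q_p}\log\cO_{F,S}^\times .
\end{equation}
In both cases $\cC(X)$ is compact, so if it is infinite it has a non-isolated point. Such a point gives a formal arc, as follows.

\begin{lemma}\label{lem:arc}
Let $k$ be $\Qb_p$ or $\Cp$. Consider a family of series in $k[[z_1,\dots,z_d]]$, each convergent near $0$, such that $0$ is a non-isolated common zero of every finite subfamily. Then the whole family vanishes at some nonzero $z(s)\in(s\,k[[s]])^d$.
\end{lemma}

\begin{proof}
The ideal generated by the family is generated by finitely many members $\Phi_i$. Suppose that it contains $z_1^N,\dots,z_d^N$. Write $z_l^N=\sum g_{il}\Phi_i$ and truncate the $g_{il}$. This gives $\|z\|^N=O(\|z\|^{N+1})$ on the common zeros of the $\Phi_i$, so $0$ is isolated, a contradiction. Hence the ideal lies in a prime with one-dimensional quotient. The normalization of this quotient is $k[[s]]$, which gives the arc.
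\end{proof}

\subsection{Results from the literature}\label{sec:lit}

We use class field theory and Tate's Euler characteristic formulas \cite{NSW}, together with the following facts.

\begin{enumerate}
\item (Iwasawa; \cite[\S13.5]{Was}.) The Leopoldt defect is bounded in the cyclotomic tower. That is, $\dim\Hom(G_{K(\mu_{p^n})},\Q_p)=\frac12[K(\mu_{p^n}):\Q]+O(1)$.
\item (Harris \cite[Theorem 1.10]{Har}.) Let $H$ be a uniform pro-$p$ group of dimension $2$, so that $\Z_p[[H]]$ is a Noetherian domain. If $\cN$ is a finitely generated torsion $\Z_p[[H]]$-module, its coinvariants under $H^{p^n}$ have $\Z_p$-rank $O(p^n)$.
\item (Ax \cite{Ax}.) If $z_1,\dots,z_n\in s\,\Cp[[s]]$ are $\Q$-linearly independent and $n\ge1$, then the $z_i$ and $e^{z_i}$ generate a field of transcendence degree at least $n+1$ over $\Cp$.
\item (Beukers--Smyth \cite{BS}.) An irreducible curve in $\Gm^2$ whose Newton polygon has area $V$ is a torsion coset or has at most $22V$ torsion points. In particular, a rational function of degree at most $D$ that sends more than $22D$ roots of unity to roots of unity is a monomial.
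\end{enumerate}
Of these, only (1) and (2) enter the proof of Theorem~\ref{thm:main}.

\section{Main Definitions and Statement of Further Results}\label{sec:statements}

Following \cite[Definition 3.1]{Tri}, a \emph{subgroup obstruction} for $X$ is a translate $x\cdot T$ of a $\Q$-subtorus $T\subset\Res_{K/\Q}J$ with
\[
\dim\bigl(x\cdot T\cap j(\Res_{K/\Q}X)\bigr)>\dim T-\dim\overline{T(R_0)},
\]
where the bar denotes $p$-adic closure.

Let $q$ be a prime, and let $s_q$ be the number of places of $K(\zeta_q)$ above $S$. We impose the condition
\begin{equation}\label{eq:H}
q\text{ is unramified in }K\quad\text{and}\quad h:=\frac{q-1}2-s_q>d.
\end{equation}
For $\fl\nmid q$ the order of $N\fl$ modulo $q$ is at least $\ln q/\ln N\fl$. Hence $s_q=O(q/\ln q)$, and \eqref{eq:H} holds for all large $q$. This remains true if $q$ is added to $S_0$, which increases $s_q$ by at most $d$. Since $X_{\alpha,q}$ depends only on the class of $\alpha$ in $R^\times/R^{\times q}$, we take $\alpha=1$ whenever this class is trivial.

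\begin{definition}\label{def:unitary}
An element $\alpha\in R^\times$ is \emph{unitary} if $K$ has a CM subfield $K_0$ and $\alpha\in\alpha_0R^{\times q}$ for some $\alpha_0\in K_0$ with $\alpha_0\overline{\alpha_0}=1$.
\end{definition}

If $K$ has no CM subfield then no $\alpha$ is unitary.

\begin{theorem}\label{thm:subgroup}
Suppose that \eqref{eq:H} holds and that $\alpha$ is not unitary. Then $X_{\alpha,q}$ has no subgroup obstruction, for any $p\notin S_0$.
\end{theorem}

The remaining results use one of two hypotheses. The first is the $p$-adic Schanuel conjecture, written in terms of logarithms.
\begin{itemize}
\item[$(\mathrm{SC}_p)$] If $y_1,\dots,y_n\in\cO_{\Cp}^\times$ are multiplicatively independent, then the $y_i$ and $\log y_i$ generate a field of transcendence degree at least $n$ over $\Q$.
\item[$(\mathrm{AI}_p)$] The same holds for algebraic $y_i$. That is, their logarithms are algebraically independent.
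\end{itemize}
A proof of the $p$-adic Schanuel conjecture was announced in a December 2026 preprint of OpenAI, as reported in \cite[\S1]{Ble}. We have not verified it, so we keep the hypotheses explicit.

Set $\Delta=\prod_{\fl\in S,\,\fl\nmid q}(1+N\fl)$. Let $Z=\{0,\infty\}$ if $\alpha\ne1$, and $Z=\{0,\infty,1,-1\}$ if $\alpha=1$. We call a point $t$ \emph{trivial} if $t_\sigma\in Z$ for all $\sigma$.

\begin{theorem}\label{thm:exact}
Suppose that \eqref{eq:H} holds, and let $p\notin S_0$.
\begin{enumerate}
\item[(a)] Assume $(\mathrm{AI}_p)$. If $\alpha$ is not unitary, then $\cC(X_{\alpha,q})$ is finite. If $\alpha$ is unitary and $p$ is odd, then $\cC(X_{\alpha,q})$ is infinite.
\item[(b)] Assume $(\mathrm{SC}_p)$. Suppose that $\alpha$ is not unitary, that $q\ge23$, and that $q>2^{d+5}\Delta$ if $\alpha=1$. Then every point of $\cC(X_{\alpha,q})$ is trivial or lies in $X_{\alpha,q}(R[1/q])$. At each of these points the equations \eqref{eq:chab2} have Jacobian of rank $d$.
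\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:algorithm}
Assume $(\mathrm{SC}_p)$ for an odd $p\notin S_0$. For every number field $K$, genus $0$ descent and RoS Chabauty at $p$ compute $E_{K,S}$ in finitely many steps, without a Mordell--Weil sieve. If $K$ has no CM subfield, the curves $X_{\alpha,q}$ over $R[1/q]$ suffice.
\end{corollary}

\section{Finiteness of the RoS Chabauty set of $\mathbb{A}^1\smallsetminus\{t(t^q-\alpha)(t^q-2\alpha)=0\}$}

In this section $p$ is odd and $q=p^n$, and implied constants are independent of $n$. If Theorem~\ref{thm:main} fails, a single formal arc satisfies the Chabauty equations at every level of some Kummer tower. Taking residues along the arc gives a linear identity among the coefficients of those equations. Proposition~\ref{prop:key} shows that such an identity forces a symmetry under inversion. The two sets of punctures $t^q=\alpha$ and $t^q=2\alpha$ cannot both have this symmetry.

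\subsection{Representations of the affine group}

Let $\cA$ be the group of maps $x\mapsto ax+b$ of $\Z_p$, with \emph{slope} $a\in\Z_p^\times$. It has two representations of dimension $\varphi(q)$:
\begin{itemize}
\item $C_n$, the regular representation of $(\Z/q)^\times$ over $\Q_p$, on which $\cA$ acts through the slope;
\item $W_n$, the functions $\Z/q\to\Q_p$ with sum zero on each coset of $p^{n-1}\Z/q\Z$.
\end{itemize}
Over $\Qb_p$, the space $W_n$ is the sum of the lines spanned by the additive characters of exact order $q$. Translations act on these lines by distinct characters, and $(\Z/q)^\times$ permutes them simply transitively. Consequently, if the slopes of a subgroup $H\subset\cA$ form an open subgroup of $\Z_p^\times$, then
\begin{equation}\label{eq:inv}
\dim W_n^H=O(1)\quad\text{and}\quad\dim C_n^H=O(1).
\end{equation}

\begin{lemma}\label{lem:semi}
Let $\cN$ be a finitely generated $\Z_p[[\cA]]$-module and let $\delta\in\mathbb R$. If $\dim\Hom_\cA(\cN,C_n)\le\delta\varphi(q)+O(1)$, then $\dim\Hom_\cA(\cN,W_n)\le\delta\varphi(q)+O(1)$.
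\end{lemma}

\begin{proof}
Let $\Gamma=1+p\Z_p$, and let $H=\Z_p\rtimes\Gamma$, a uniform subgroup of index $p-1$ in $\cA$. Set $\Lambda=\Z_p[[H]]$ and $\varpi=[x\mapsto x+1]-1\in\Lambda$. Then $\varpi\Lambda=\Lambda\varpi$, $\bigcap_i\varpi^i\Lambda=0$, and $\Lambda/\varpi=\Z_p[[\Gamma]]$. Let $r$ be the $\Z_p[[\Gamma]]$-rank of $\cN/\varpi\cN$. Since $C_n$ is induced from the representation $\Q_p[\Gamma/\Gamma^{p^{n-1}}]$ of $H$, we have $\dim\Hom_\cA(\cN,C_n)\ge rp^{n-1}$. Therefore $r\le\delta(p-1)$.

Write $\cN=\Lambda^k/\mathcal R$ and choose $k-r$ elements of $\mathcal R$ that are independent modulo $\varpi$. They are independent over $\Lambda$. Indeed, from a nontrivial relation we could cancel on the left the largest power of $\varpi$ dividing all coefficients, and then reduce modulo $\varpi$. So $\rank_\Lambda\cN\le r$, and $\cN$ has a $\Lambda$-submodule generated by $r$ elements whose quotient $\cN'$ is torsion.

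Over $\Qb_p$, the representation $W_n$ is induced from an irreducible representation $W_n'$ of $H/H^{p^n}$ of dimension $p^{n-1}$. By Harris's theorem, $\dim\Hom_H(\cN',W'_n)=O(p^n)/p^{n-1}=O(1)$. Hence
\[
\dim\Hom_\cA(\cN,W_n)=\dim\Hom_H(\cN,W_n')\le rp^{n-1}+O(1)\le\delta\varphi(q)+O(1).\qedhere
\]
\end{proof}

\subsection{Chabauty equations in a Kummer tower}

Let $\beta_n,\gamma_n\in R^\times$ satisfy $\beta_{n+1}=\beta_n\gamma_n^{p^n}$ for $n\geq1$. Set $F_n=K[\theta]/(\theta^q-\beta_n)$. A homomorphism $F_n\to\Qb$ is a pair $(\sigma,\theta)$ with $\sigma\in\Sigma$ and $\theta^q=\sigma\beta_n$. We write $\lambda(\sigma,\theta)\in\Qb_p$ for the corresponding image of $\lambda\in F_n\otimes\Q_p$. Call $\lambda$ \emph{admissible} if
\[
\Tr_{F_n\otimes\Q_p/\Q_p}(\lambda\log\epsilon)=0\ \text{ for all }\epsilon\in\cO_{F_n,S}^\times,
\qquad
\sum_{\zeta^p=1}\lambda(\sigma,\zeta\theta)=0\ \text{ for all }(\sigma,\theta).
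\]
A finite family of integers is \emph{symmetric} if each $a$ occurs in it as often as $-a$.

\begin{proposition}\label{prop:key}
Let $t_n\in(K\otimes\Q_p)^\times$ satisfy $t_n=t_{n+1}^p/\gamma_n$. Let $I\subset\Sigma$ and $u\in\Qb_p^\times$. Let $(a_\sigma)_{\sigma\in I}$ be a non-symmetric family of integers prime to $p$, such that $t_{n,\sigma}^{q}u^{a_\sigma}=\sigma\beta_n$ for all $n$ and all $\sigma\in I$. Then for every large $n$ there are an admissible $\lambda\in F_n\otimes\Q_p$ and a $q$th root $w$ of $u$ with
\begin{equation}\label{eq:sum}
\sum_{\sigma\in I}\lambda(\sigma,t_{n,\sigma}w^{a_\sigma})\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a localization map.} Let $E/\Q_p$ be a finite extension containing $u$ and all $\sigma(K)$. Define
\[
P=\varprojlim\{\theta:\theta^{p^n}=\beta_n\},\qquad Q=\varprojlim\{w:w^{p^n}=u\},
\]
with transition maps $\theta\mapsto\theta^p/\gamma_n$ and $w\mapsto w^p$. Both are torsors under $\Z_p(1)$. We identify them with $\Z_p$ by choosing base points and one generator of $\Z_p(1)$. The Galois actions become homomorphisms $\phi:G_K\to\cA$ and $\phi_0:G_E\to\cA$, whose slope is the cyclotomic character $\kappa$.

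Extend each $\sigma\in\Sigma$ to $\tilde\sigma\in G_\Q$, and define $\iota_\sigma:G_E\to G_K$ by $\iota_\sigma(g)=\tilde\sigma^{-1}g\tilde\sigma$. For $\sigma\in I$, the maps $w\mapsto\tilde\sigma^{-1}(t_{n,\sigma}w^{a_\sigma})$ are compatible and define a bijection $b_\sigma:Q\to P$. This is an element of $\cA$ of slope $a_\sigma/\kappa(\tilde\sigma)$. Since $t_{n,\sigma}\in E$, it satisfies $b_\sigma\phi_0(g)=\phi(\iota_\sigma g)b_\sigma$. So for $W=C_n$ or $W=W_n$ we obtain a map
\[
\loc_W:H^1(G_K,W)\to H^1(G_E,W),\qquad(\loc f)(g)=\sum_{\sigma\in I}b_\sigma^{-1}f(\iota_\sigma g).
\]

\emph{Step 2: the cyclotomic tower.} By Shapiro's lemma and Iwasawa's theorem, we have $\dim H^1(G_K,C_n)=\frac d2\varphi(q)+O(1)$. After extending scalars, $C_n$ is the sum of the characters $\chi$ of $(\Z/q)^\times$.

For odd $\chi$, the Euler characteristic formula gives a nonzero class $f\in H^1(G_\Q,\chi\circ\kappa)$. Its restriction to $G_E$ is nonzero. Otherwise its restriction to $G_{\Q(\mu_q)}$, which is a homomorphism to a $p$-adic vector space, would be unramified at the unique prime above $p$. It would then be unramified everywhere, and so zero by finiteness of the class number.

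The cocycle $g\mapsto\tilde\sigma f(\tilde\sigma^{-1}g\tilde\sigma)$ is cohomologous to $f$, so
\[
\loc(f|_{G_K})=\Bigl(\sum_{\sigma\in I}\chi(a_\sigma)^{-1}\Bigr)f|_{G_E}.
\]
For large $n$, non-symmetry shows that $\sum_{\sigma\in I}(\mathbf 1_{a_\sigma}-\mathbf 1_{-a_\sigma})$ is a nonzero function on $(\Z/q)^\times$. Its support has at most $2d$ elements. The supports of a nonzero function on a finite abelian group and of its Fourier transform have sizes whose product is at least the order of the group. So the scalar above is nonzero for at least $\varphi(q)/2d$ odd characters, and
\begin{equation}\label{eq:upper}
\dim\ker\loc_W\le\Bigl(\frac d2-\frac1{2d}\Bigr)\varphi(q)+O(1)
\end{equation}
for $W=C_n$.

\emph{Step 3: passage to the Kummer tower.} Let $\Pi$ be the Galois group over $K$ of the maximal pro-$p$ extension of $K(\mu_p)$ unramified outside $S$ and $p$. It is topologically finitely generated, and $\phi$ factors through it. So does every cocycle $G_K\to W$, since on the kernel of the action it is a homomorphism, necessarily pro-$p$ and unramified outside $p$.

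The augmentation ideal $\mathfrak a$ of $\Z_p[[\Pi]]$ is a finitely generated left ideal, and cocycles correspond to $\Pi$-homomorphisms $\mathfrak a\to W$. Let $\cN$ be the quotient of $(\Z_p[[\cA]]\otimes_{\Z_p[[\Pi]]}\mathfrak a)\oplus\Z_p[[\cA]]$ by the submodule generated by the elements
\[
\Bigl(\sum_{\sigma\in I}b_\sigma^{-1}\otimes(\iota_\sigma g-1),\ 1-\phi_0(g)\Bigr),\qquad g\in G_E.
\]
Then $\Hom_\cA(\cN,W)$ is the space of pairs $(f,v)$, where $f$ is a cocycle and $\loc f$ is the coboundary of $v\in W$. Therefore
\[
\dim\Hom_\cA(\cN,W)=\dim\ker\loc_W+\dim W-\dim W^{G_K}+\dim W^{G_E}.
\]
The last two terms are bounded by \eqref{eq:inv}. Lemma~\ref{lem:semi} now shows that \eqref{eq:upper} holds for $W=W_n$ as well.

\emph{Step 4: class field theory.} Complex conjugation at a real place has slope $-1$, so it fixes half of $W_n$. The Euler characteristic formula gives $\dim H^1(G_K,W_n)\ge\frac d2\varphi(q)$. For $\fl\in S$ we have $\dim H^1(G_\fl,W_n)=\dim W_n^{G_\fl}=O(1)$, because the slope $N\fl$ of Frobenius has infinite order. So the classes that vanish at all $\fl\in S$ form a space $\mathcal H_n$ of dimension at least $\frac d2\varphi(q)-O(1)$.

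Regard $W_n$ as a space of functions on the $q$th roots of $\beta_n$. By Shapiro's lemma and class field theory, $f\in\mathcal H_n$ gives a $\Q_p$-valued id\`ele class character of $F_n$, unramified outside $p$ and trivial above $S$. On the local units above $p$ it has the form $x\mapsto\Tr(\lambda\log x)$ for a unique $\lambda\in F_n\otimes\Q_p$. By reciprocity it kills the $S$-units.

We can read off $\lambda$ locally. For $E'/\Q_p$ finite and $\psi\in\Hom(G_{E'},\Q_p)$, define $\nu(\psi)\in E'$ by $\psi(\operatorname{rec}x)=\Tr_{E'/\Q_p}(\nu(\psi)\log x)$ for $x\in\cO_{E'}^\times$. The map $\nu$ is additive, and it vanishes exactly on unramified $\psi$. It is unchanged when $E'$ is enlarged, since restriction corresponds to the norm. For large $E'$ we have
\[
\lambda(\sigma,\theta)=\nu\bigl(g\mapsto f(\iota_\sigma g)(\tilde\sigma^{-1}\theta)\bigr).
\]
As $f$ takes values in $W_n$, it follows that $\lambda$ is admissible. It also follows that the sum in \eqref{eq:sum} equals $\nu\bigl(g\mapsto(\loc f)(g)(w)\bigr)$.

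Suppose that these sums vanish for all $f\in\mathcal H_n$ and all $w$. Then, for a suitable finite Galois extension $E'/E$, each $\loc f$ restricts to an unramified $G_E$-equivariant homomorphism $G_{E'}\to W_n$. Such a homomorphism is determined by its value at Frobenius, which lies in $W_n^{G_E}$. Restriction to $G_{E'}$ is injective, so $\dim\loc(\mathcal H_n)=O(1)$. Thus $\dim\ker\loc_{W_n}\ge\frac d2\varphi(q)-O(1)$, which contradicts \eqref{eq:upper} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: one arc for all levels.} The curve $Y_{\alpha,q}$ and its Chabauty set depend, up to isomorphism, only on $\alpha$ modulo $R^{\times q}$. Fix representatives of the classes at each level $n$. Write each representative $\alpha'$ at level $n+1$ as $\alpha\gamma^{q}$, with $\alpha$ a representative at level $n$. The map $t\mapsto t^p/\gamma$ sends $\cC(Y_{\alpha',pq})$ into $\cC(Y_{\alpha,q})$, as one sees by taking norms in \eqref{eq:chab1}. It has finite fibers, so it sends non-isolated points to non-isolated points.

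Let $D_n$ be the disjoint union, over the representatives $\alpha$, of the sets of non-isolated points of $\cC(Y_{\alpha,q})$. The $D_n$ form an inverse system of compact sets, and we must show that one of them is empty. Suppose not. Then there are $\alpha_n,\gamma_n\in R^\times$ and non-isolated points $t_n\in\cC(Y_{\alpha_n,p^n})$ with
\[
\alpha_{n+1}=\alpha_n\gamma_n^{p^n},\qquad t_n=t_{n+1}^p/\gamma_n .
\]
The element $y=t_n^{q}/\alpha_n$ does not depend on $n$.

Near $t_n$ use the coordinate $z\in K\otimes\Q_p$ given by $t=t_n\exp(z/q)$. The transition maps preserve $z$. Let $\varepsilon\in\{1,2\}$, take $\beta_n=\varepsilon\alpha_n$, and let $\lambda$ be admissible at level $n$. By \eqref{eq:chab1}, the series
\[
\Phi_\lambda=\sum_{\sigma,\theta}\lambda(\sigma,\theta)\log(t_{n,\sigma}e^{z_\sigma/q}-\theta)
\]
vanishes near $z=0$ on the Chabauty sets of all levels at least $n$. Lemma~\ref{lem:arc} gives series $z_\sigma\in s\,\Qb_p[[s]]$, not all zero, at which $\Phi_\lambda$ vanishes for all $\varepsilon$, $n$ and $\lambda$.

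\emph{Step 2: separating the terms.} Differentiate $\Phi_\lambda=0$ with respect to $s$. With $t_\sigma=t_{n,\sigma}e^{z_\sigma/q}$, we get $\sum_\sigma\omega_\sigma=0$, where
\[
\omega_\sigma=z_\sigma'\sum_\theta\lambda(\sigma,\theta)\frac{t_\sigma}{t_\sigma-\theta}
=\frac{z'_\sigma}{t_\sigma^q-\sigma\beta_n}\sum_{k=1}^{q}t_\sigma^k\sum_\theta\lambda(\sigma,\theta)\theta^{q-k}.
\]
The terms with $p\mid k$ vanish because $\lambda$ is admissible. Let $\cF\subset\Qb_p((s))$ be the field generated over $\Qb_p$ by all $e^{z_\sigma}$ and $z'_\sigma$. Then $\omega_\sigma\in\sum_{p\nmid k}\cF e^{kz_\sigma/q}$.

Set $\cL=\{z\in\sum_\sigma\Q z_\sigma:e^z\in\cF\}$. This group embeds in $\cF^\times/\Qb_p^\times$, which embeds in the divisor group of a normal projective model of $\cF$. So $\cL$ is free of finite rank. The map $\cL/q\cL\to\cF^\times/\cF^{\times q}$ is injective. By Kummer theory, the lines $\cF e^{z/q}$ for $z\in\cL/q\cL$ are therefore linearly independent.

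Fix $\sigma_0$ with $z_{\sigma_0}\ne0$, and let $I_0$ be the set of $\sigma$ with $z_\sigma\in\Z_p^\times z_{\sigma_0}$ in $\cL\otimes\Z_p$. For $\sigma\notin I_0$ the compact sets $\Z_p^\times z_\sigma$ and $\Z_p^\times z_{\sigma_0}$ are disjoint, so they are disjoint modulo $q$ for large $n$. For such $n$ we conclude that $\sum_{\sigma\in I_0}\omega_\sigma=0$.

\emph{Step 3: residues.} For $\sigma\in I_0$ write $z_\sigma=a_\sigma z_0$, where $z_0$ is a nonzero series and the $a_\sigma$ are integers prime to $p$. Since $w=e^{z_0/q}$ is transcendental over $\Qb_p$, Step 2 gives an identity of rational differentials in a variable $w$:
\[
\sum_{\sigma\in I_0}\sum_\theta\lambda(\sigma,\theta)\,d\log(t_{n,\sigma}w^{a_\sigma}-\theta)=0 .
\]
Let $u\in\Qb_p^\times$ and $I(\varepsilon,u)=\{\sigma\in I_0:y_\sigma u^{a_\sigma}=\varepsilon\}$. The residue of the left side at a $q$th root of $u$ is the sum \eqref{eq:sum} for $I=I(\varepsilon,u)$. So this sum vanishes for all large $n$, all admissible $\lambda$ and all $q$th roots of $u$. By Proposition~\ref{prop:key}, the family $(a_\sigma)_{\sigma\in I(\varepsilon,u)}$ is symmetric for every $\varepsilon$ and $u$.

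Let $a=a_{\sigma_0}$ and $B_\pm=\{y_\sigma:\sigma\in I_0,\ a_\sigma=\pm a\}$. Given $b\in B_\pm$, choose $u$ with $bu^{\pm a}=\varepsilon$. Symmetry gives $b'\in B_\mp$ with $b'u^{\mp a}=\varepsilon$, so $\varepsilon^2/b\in B_\mp$. Applying this with $\varepsilon=1$ and then with $\varepsilon=2$ shows that $4B_+\subset B_+$. This is impossible, since $B_+$ is a finite nonempty subset of $\Qb_p^\times$.
\end{proof}

\section{No subgroup obstructions to RoS Chabauty for $X_{\alpha,q}$}\label{sec:subgroup}

From now on $q$ is a prime satisfying \eqref{eq:H}, $X=X_{\alpha,q}$, and $G=G_\Q$. We write $c\in G$ for a complex conjugation. As in \cite[\S6]{Tri}, we study ranks through the action of $G$ on characters. We find a large subrepresentation in which every constituent has deficient rank. We then show that this subrepresentation detects every positive-dimensional subvariety of $\Res_{K/\Q}X$.

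Let $M_\sigma$ be the space of $\Qb$-linear combinations, with coefficient sum zero, of symbols $[\sigma,\theta]$, where $\theta$ runs over the punctures of $X^\sigma$. Then $M=\bigoplus_\sigma M_\sigma$ is the character group of $\Res_{K/\Q}J$ tensored with $\Qb$. The group $G$ permutes the symbols and fixes the coefficients. It is transitive on the symbols, so $M^G=0$. A point $t=(a_\sigma:b_\sigma)_\sigma$ of $\prod_\sigma X^\sigma$ over a field $k\supset\Qb$ gives a linear map
\[
j_t:M\to\Qb\otimes_\Z k^\times,\qquad[\sigma,\theta]\mapsto1\otimes(a_\sigma-b_\sigma\theta).
\]

Let $L/\Q$ be a finite Galois extension containing $K$ and all the punctures, and set $U=\Qb\otimes_\Z\cO_{L,S}^\times$. For a subrepresentation $B\subset M$ define
\[
B^0=\{\xi\in B\otimes_{\Qb}\Cp:(\log\circ\,\phi)(\xi)=0\text{ for all }\phi\in\Hom_G(B,U)\}.
\]
This construction commutes with direct sums. Since $\Hom_G(M,U)=\Qb\otimes(\cO_{F,S}^\times/R^\times)$, condition \eqref{eq:chab2} says that $\log\circ\,j_t$ vanishes on $M^0$. For an irreducible $\rho\subset M$, the $S$-unit theorem gives
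\begin{equation}\label{eq:rank}
r_\rho:=\dim\Hom_G(\rho,U)=\dim\rho^{c=1}+\sum_{\ell\in S_0}\dim\rho^{G_\ell},
\end{equation}
and $\dim\rho^0\ge\dim\rho-r_\rho$.

We now define a subrepresentation $M'=\bigoplus M'_\sigma$. If $\alpha\ne1$, let $M'=M$. If $\alpha=1$, let $[k]$ be the operator induced by $\theta\mapsto\theta^k$. Then $M=\bigoplus_{\chi\ne1}M_\chi$, where $\chi$ runs over Dirichlet characters modulo $q$, and $M_\chi\cong\Qb[\Sigma]\otimes\chi$ is the space on which each $[k]$ acts by $\chi(k)$. Set
\[
\Theta=(1-[-1])\prod_{\fl\in S,\ \fl\nmid q}(1-[N\fl]),\qquad M'=\Theta M.
\]
So $M'$ is the sum of the $M_\chi$ for \emph{good} $\chi$, meaning odd $\chi$ that are nontrivial on $G_\fl$ for every $\fl\in S$. (At $\fl\mid q$ this is automatic, since $K(\zeta_q)/K$ is totally ramified there.) In both cases let $m=\dim M'_\sigma$.

\begin{lemma}\label{lem:rank}
Suppose that $\alpha$ is not unitary, and let $\rho\subset M'$ be irreducible.
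\begin{enumerate}
\item If $\alpha=1$, then $m\ge h$, $\dim\rho\le d$ and $\dim\rho-r_\rho\ge1$.
\item If $\alpha\ne1$, then $m=q-1$, $\dim\rho\le d(q-1)$ and $\dim\rho-r_\rho\ge h$.
\end{enumerate}
In both cases $\dim\rho-r_\rho\ge\mu\dim\rho$, where $\mu=h/(dm)$, and $\mu m>1$.
\end{lemma}

\begin{proof}
We use the following observation twice. Let $v\neq-v$ be a $G_K$-fixed element of a $G$-module, and suppose that $c$ acts by $-1$ on the orbit $Gv$. Then the fixed field $K_0\subset K$ of the stabilizer of $v$ is a CM field. Indeed, $c$ acts on $\Hom(K_0,\Qb)\cong Gv$ without fixed points and commutes with $G$.

(1) At most $s_q$ characters are trivial on some $G_\fl$ with $\fl\in S$, so $m\ge h$. We have $\rho\cong\eta\otimes\chi$, with $\chi$ good and $\eta\subset\Qb[\Sigma]$ irreducible. By Mackey's formula, $\rho^{G_\ell}=0$ for $\ell\in S_0$. If $c=1$ on $\rho$, then $c=-1$ on $\eta$. But $\eta$ has a nonzero $G_K$-fixed vector, so $K$ would have a CM subfield and $1$ would be unitary. Hence $r_\rho<\dim\rho$.

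(2) As a $G_K$-module, $M_{\mathrm{id}}$ is a sum of $q-1$ lines, permuted simply transitively through $\operatorname{Gal}(K(\zeta_q)/K)$. By Mackey's formula,
\[
\sum_{\ell\in S_0}\dim M^{G_\ell}=\sum_{\fl\in S}\dim M_{\mathrm{id}}^{G_\fl}\le s_q .
\]
So it suffices to prove that $\dim\rho^{c=-1}\ge(q-1)/2$.

Let $L'$ be the Galois closure of $K(\zeta_q)$. Its degree is prime to $q$ because $q>d$. Hence $R^\times/R^{\times q}$ embeds in $L'^\times/L'^{\times q}$. Let $v$ be the class of $\alpha$ there, written additively, and let $\psi_\sigma$ be the Kummer character of $G_{L'}$ attached to $\sigma\alpha$. The restriction of $M$ to $G_{L'}$ is the sum of the $\psi_\sigma^k$ for $\sigma\in\Sigma$ and $k\in(\Z/q)^\times$. If $g\in G$ raises $\zeta_q$ to the power $a$, then it carries $\psi_\sigma^k$ to $\psi_{g\sigma}^{k/a}$. Since $K$ and $\Q(\zeta_q)$ are linearly disjoint, this action is transitive, so every $\psi_\sigma^k$ occurs in $\rho$.

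If $\psi_{c\sigma}^{-1}\ne\psi_\sigma$ for some $\sigma$, then $c$ moves at least $q-1$ distinct eigenspaces of $G_{L'}$ in $\rho$, and the bound follows. Otherwise $c$ acts by $-1$ on $Gv$, and the observation gives a CM field $K_0$. For $\beta=N_{K/K_0}\alpha$, the class of $\beta/\overline\beta$ is $2[K:K_0]v$. So $\alpha$ agrees with a power of $\beta/\overline\beta$ modulo $R^{\times q}$, and is unitary, a contradiction.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $k\supset k_0\supset\Qb$ be fields, and let $t\in\prod X^\sigma(k)$ have transcendence degree $\tau$ over $k_0$. Let $\pi_t:M\to\Qb\otimes(k^\times/k_0^\times)$ be induced by $j_t$. Then $\dim\pi_t(M')\ge m\tau$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $(t_\sigma)_{\sigma\in I}$ among the coordinates. The elements $t_\sigma-\theta$ with $\sigma\in I$ are multiplicatively independent modulo $k_0^\times$. So $\pi_t$ is injective on $\bigoplus_{\sigma\in I}M'_\sigma$.
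\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Let $T$ be a $\Q$-subtorus, and let $\pi$ be the map on $M$ given by restricting characters to $T$. Let $t$ be the generic point of a geometric component of $j^{-1}(x\cdot T)$, of dimension $\tau$. A character trivial on $T$ is constant on $x\cdot T$, so $\dim\pi(M')\ge m\tau$ by Lemma~\ref{lem:geom}.

Choose a $G$-stable complement $B$ of $M'\cap\ker\pi$ in $M'$. Then $\pi$ embeds $B^0$ in the space of linear forms on $\operatorname{Lie}T_{\Cp}$ that vanish on $\log T(R_0)$. By Lemma~\ref{lem:rank},
\[
\dim T-\dim\overline{T(R_0)}\ge\dim B^0\ge\mu\dim B\ge\mu m\tau\ge\tau.\qedhere
\]
\end{proof}

\section{The RoS Chabauty set of $X_{\alpha,q}$}\label{sec:exact}

We keep the notation of Section~\ref{sec:subgroup} and assume $(\mathrm{AI}_p)$ throughout. Let $\mathcal U=\Qb\otimes_\Z(\Qb\cap\cO_{\Cp}^\times)$. The hypothesis says that $\log:\mathcal U\to\Cp$ takes $\Qb$-linearly independent elements to algebraically independent numbers. We first use it to extend the last proof to maps $\pi$ that are not Galois equivariant. We then classify the algebraic points of $\cC(X)$ and show that they are simple.

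Fix a decomposition $M'=\bigoplus_\rho\rho^{\oplus n_\rho}$ into pairwise non-isomorphic irreducibles, and a basis of each $\rho$. This gives a \emph{standard basis} of $M'$. For any irreducible $\rho\subset M$, with basis $e_l$, and a basis $\phi_i$ of $\Hom_G(\rho,U)$, the space $\rho^0$ is the kernel of the $r_\rho\times\dim\rho$ matrix $\mathbf L_\rho=(\log\phi_i(e_l))$. By Schur's lemma the $\phi_i(e_l)$ are linearly independent in $U$, even as the isomorphism class of $\rho$ varies. So the entries of all the $\mathbf L_\rho$ are algebraically independent. In the next three lemmas $\alpha$ is not unitary.

\begin{lemma}\label{lem:generic}
Let $\pi$ be any $\Qb$-linear map defined on $M$.
\begin{enumerate}
\item If $A_\rho\subset\rho$ are subspaces with $\dim A_\rho\le\dim\rho-r_\rho$, then $\dim\pi(M^0)\ge\dim\pi(\bigoplus A_\rho^{\oplus n_\rho})$.
\item $\dim\pi(M^0)\ge\mu\dim\pi(M')$.
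\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\dim A_\rho=\dim\rho-r_\rho$. The tuple $(\rho^0)_\rho$ is a generic point over $\Qb$ of the product of the corresponding Grassmannians. The rank of $\pi$ on $\bigoplus A_\rho^{\oplus n_\rho}$ is maximal at such a point, and $\bigoplus(\rho^0)^{\oplus n_\rho}\subset M^0$.

(2) Choose a set of standard basis vectors mapping to a basis of $\pi(M')$. Let each $A_\rho$ be a uniformly random coordinate subspace of dimension $\dim\rho-r_\rho$. By Lemma~\ref{lem:rank}, each chosen vector lies in $\bigoplus A_\rho^{\oplus n_\rho}$ with probability at least $\mu$. So some choice contains at least $\mu\dim\pi(M')$ of them, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $q$ be as in Theorem~\ref{thm:exact}(b). If $t\in\cC(X)$ has algebraic coordinates and is not trivial, then $t\in X(R[1/q])$.
\end{lemma}

\begin{proof}
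Let $\rho\subset M'$ be irreducible. The row $(\log j_t(e_l))_l$ kills $\ker\mathbf L_\rho$, so it is a combination of the rows of $\mathbf L_\rho$, with coefficients $x_i$. Its entries are linear forms in the polynomial ring $\Qb[\log\mathcal U]$. By Cramer's rule, $x_i$ is homogeneous of degree $0$, and its product with each maximal minor of $\mathbf L_\rho$ is a polynomial. If $r_\rho>0$, there are at least two such minors because $r_\rho<\dim\rho$, and they are coprime. Hence $x_i\in\Qb$. We conclude that
\begin{equation}\label{eq:equiv}
j_t|_{M'}\in\Hom_G(M',U).
\end{equation}

For $g\in G$, define $t'$ by $t'_{g\sigma}=g(t_\sigma)$. Then $j_{t'}(g\xi)=g\,j_t(\xi)$, so $j_{t'}=j_t$ on $M'$ by \eqref{eq:equiv}. We claim that $t'_\sigma\notin Z$ implies $t'_\sigma=t_\sigma$. Write $t_\sigma=(a:b)$ and $t'_\sigma=(a':b')$, and set $f(z)=(a-bz)/(a'-b'z)$.

If $\alpha\ne1$, fix a puncture $\theta$. The function $f(\theta z)/f(\theta)$ has degree at most $1$ and sends all $q>22$ of the $q$th roots of unity to roots of unity. By Beukers--Smyth it is a monomial, which gives the claim.

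If $\alpha=1$, let $[k]$ act on functions by $z\mapsto z^k$, and apply $\Theta$ to $f$ multiplicatively. The result has degree at most $2\Delta$. It sends the $q-1>44\Delta$ primitive $q$th roots of unity to roots of unity, so it is a monomial. For $k\ge2$, the operator $1-[k]$ is injective on divisors on $\Gm$, since pulling back multiplies the size of the support by $k$. Hence the divisor $(t_\sigma)-(1/t_\sigma)-(t'_\sigma)+(1/t'_\sigma)$ of $f(z)/f(1/z)$ vanishes on $\Gm$. The claim follows again.

Now choose $\sigma$ with $t_\sigma\notin Z$. The claim gives $t_{g\sigma}=g(t_\sigma)$ for all $g$, so $t\in X(K)$. Let $w$ be a valuation of $\Qb$ above a prime outside $S_0\cup\{q\}$, and write $t=(a:b)$ with $\min(w(a),w(b))=0$. The punctures are distinct modulo $w$, so $w(a-b\theta)\ne0$ for at most one $\theta$. Take $\xi\in M'_{\mathrm{id}}$ with all coefficients nonzero. By \eqref{eq:equiv} we have $w(j_t(\xi))=0$, so there is no such $\theta$. Thus $t\in X(R[1/q])$.
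\end{proof}

\begin{lemma}\label{lem:simple}
Let $q$ be as in Theorem~\ref{thm:exact}(b). At a point $t$ with algebraic coordinates, the differentials of the functions $\log j(\xi)$ for $\xi\in M^0$ span the cotangent space.
\end{lemma}

\begin{proof}
Taking differentials at $t$ gives a $\Qb$-linear map $\pi:M\to\Qb^\Sigma$. It sends $[\sigma,\theta]$ to $f_\sigma(\theta)$ times the $\sigma$th basis vector, where $f_\sigma(z)=1/(t_\sigma-z)$, or $f_\sigma(z)=-z$ if $t_\sigma=\infty$. In particular $\pi$ is surjective. If $\alpha\ne1$, choose $d$ standard basis vectors that map to a basis. As $d<h$, Lemmas~\ref{lem:rank} and~\ref{lem:generic}(1) give the result.

Let $\alpha=1$. We claim that for each $\sigma$ at least $d$ good characters $\chi$ have $\pi(M_\chi\cap M_\sigma)\ne0$. Suppose not, and let $\Theta$ act additively on functions. Then $a\mapsto(\Theta f_\sigma)(\zeta_q^a)$ is a combination of fewer than $d$ characters. So it is killed by $P([2])$ for some nonzero polynomial $P$ of degree less than $d$. The rational function $P([2])\Theta f_\sigma$ has degree less than $2^{d+1}\Delta$ and has $q-1$ zeros, so it is zero. On the other hand, $f_\sigma(z)-f_\sigma(1/z)$ is nonconstant, and a nonzero finite sum $\sum_{k\ge1}x_k[k]$ kills no nonconstant Laurent series. (Consider the lowest term of positive degree or, if there is none, the lowest term.) This proves the claim.

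We can now choose, one at a time, $d$ standard basis vectors that lie in distinct $M_\chi$ and have independent images. Distinct $M_\chi$ have no common constituent, as one sees on inertia at $q$. So Lemma~\ref{lem:generic}(1) applies with all $\dim A_\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose first that $\alpha$ is not unitary. For any $t$ as in Lemma~\ref{lem:geom} with $\tau>0$, Lemma~\ref{lem:generic}(2) gives
\begin{equation}\label{eq:excess}
\dim\pi_t(M^0)\ge\mu m\tau>\tau.
\end{equation}
Choose integral characters $\xi_1,\dots,\xi_n$ whose images form a basis of $\pi_t(M)$, and let $y_i\in k^\times$ be the value of $\xi_i$ at $j(t)$.

(a) If $\cC(X)$ is infinite, Lemma~\ref{lem:arc} gives a nonconstant point $t$ over $\Cp[[s]]$ such that $\log\circ\,j_t$ kills $M^0$. Take $k_0=\Cp$. By \eqref{eq:excess}, the series $\log y_i$ satisfy more than $\tau$ independent affine linear relations over $\Cp$. So $\trdeg_{\Cp}\Cp(y_i,\log y_i)<\tau+(n-\tau)=n$. The $\log y_i$ are $\Q$-linearly independent modulo constants, so this contradicts Ax's theorem.

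(b) Let $t\in\cC(X)$, take $k_0=\Qb$ and $k=\Cp$, and suppose that $\tau>0$. Again the $\log y_i$ satisfy more than $\tau$ independent affine linear relations. These are defined over $\Qb(\log\beta_1,\dots,\log\beta_r)$, for some multiplicatively independent algebraic $\beta_l\in\cO_{\Cp}^\times$. The $n+r$ numbers $y_i,\beta_l$ are multiplicatively independent. Together with their logarithms they generate a field of transcendence degree less than $r+\tau+(n-\tau)$, contrary to $(\mathrm{SC}_p)$. So $t$ has algebraic coordinates, and Lemmas~\ref{lem:algebraic} and~\ref{lem:simple} complete the proof of (b).

It remains to treat unitary $\alpha$ and odd $p$. We may assume that $\alpha\in K_0$ and $\alpha\overline\alpha=1$. The elements $t\in(\cO_{K_0}\otimes\Z_p)^\times$ with $t\overline t=1$ form a $p$-adic Lie group of positive dimension. Those in $X(\cO_K\otimes\Z_p)$ form an open subset. It is nonempty: above each $p$-adic place of the totally real subfield we can take $t=\pm1$ with $t\not\equiv\alpha$. We show that this subset lies in $\cC(X)$.

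Every complex conjugation $c$ satisfies $c[\sigma,\theta]=[c\sigma,\theta^{-1}]$ and $t_{c\sigma}=t_\sigma^{-1}$. Also $t_\sigma^{-1}-\theta^{-1}=-(t_\sigma-\theta)/(t_\sigma\theta)$, and $\log(t_\sigma\theta)$ depends only on $\sigma$. So $\log\circ\,j_t$ kills $(c-1)M$ for every $c$. Let $\rho\subset M$ be irreducible. If $c\ne1$ on $\rho$, then $\rho=\sum_c(c-1)\rho$, so $\log\circ\,j_t$ kills $\rho$. If $c=1$ on $\rho$, then $r_\rho\ge\dim\rho$ by \eqref{eq:rank}, and $\rho^0=\ker\mathbf L_\rho=0$. Hence $\log\circ\,j_t$ kills $M^0$.
\end{proof}

\begin{remark}\label{rem:correction}
For unitary $\alpha$, the last paragraph shows that the variety $t\overline t=1$ maps into a translate of the maximal $\Q$-subtorus $T$ that splits over $\mathbb R$. Under $(\mathrm{AI}_p)$ we have $\dim\overline{T(R_0)}=\dim T$, so this is a subgroup obstruction. An example, for every large $q$, is $K=\Q(i)$, $S_0=\{5\}$ and $\alpha=(2+i)/(2-i)$. Here $\rank T(\Z)=\dim T=q-1$ unconditionally, whereas \cite[Lemma 6.1]{Tri} predicts half of this. The reason is that complex conjugation commutes with the Kummer subgroup. So unitary $\alpha$ should be excluded from \cite[Theorem 3.9]{Tri}. Fields with no CM subfield are not affected.
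\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Choose a large prime $q\ne p$ and add it to $S_0$. Let $X'_{\alpha,q}=\mathbb A^1_R\smallsetminus\{t(t^q-\alpha)=0\}$. We first compute $X'_{\alpha,q}(R)$ for non-unitary $\alpha$. The only trivial point that can lie in the compact open set $\Omega=X'_{\alpha,q}(\cO_K\otimes\Z_p)$ is $-1\in X_{1,q}(R)$. By Theorem~\ref{thm:exact}(b), $\cC(X_{\alpha,q})\cap\Omega$ consists of points of $X_{\alpha,q}(R)$, at each of which the Jacobian has rank $d$.

The dimension of the space in \eqref{eq:chab2} is known, because $\mathbf L_\rho$ has rank $\min(r_\rho,\dim\rho)$. So the Chabauty equations can be computed to any precision. Run two searches in parallel. The first enumerates the points of $X_{\alpha,q}(R)$ and, as in \cite{Sik}, uses a nonzero Jacobian minor to find a ball about each that contains no other zero. The second finds balls on which some equation has no zero. Every point of $\Omega$ eventually lies in a ball of one of the two kinds. By compactness, finitely many balls cover $\Omega$, and at that stage all of $X'_{\alpha,q}(R)$ has been found.

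If $K$ has no CM subfield, then $E_{K,S}$ is the union of the images of the $X'_{\alpha,q}(R)$ under $t\mapsto t^q/\alpha$, and we are done. In general, add $2$ to $S_0$ and pass to $K'$ as in Corollary~\ref{cor:main} before choosing $q$. It is then enough to compute the sets $Y_{\alpha,q}(R')=X'_{\alpha,q}(R')\cap X'_{2\alpha,q}(R')$. The norm to $\Q$ of a unitary element is a $q$th power, and $2^{[K':\Q]}$ is not. So at least one of $\alpha$ and $2\alpha$ is not unitary, and the procedure above applies to it.
\end{proof}

\end{document}
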